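\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pa}{\partial}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the Landau approximation near Maxwellian]
{A short proof of the global Landau approximation for the cutoff Rutherford cross section near Maxwellian}
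\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Coulomb scattering, the momentum transferred by collisions with deviation angle larger than $\epsilon$ grows like $|\ln\epsilon|$. After division by this factor, the Boltzmann operator tends to the Landau operator. He and Zhou proved that, near Maxwellian on the torus,
(i) the rescaled Boltzmann equation is globally well-posed and propagates regularity uniformly in $\epsilon$;
(ii) its solution stays within $O(|\ln\epsilon|^{-1})$ of the Landau solution for all time.
We give a short, self-contained proof of their full theorem. Its ingredients are a comparison lemma for the collisional Dirichlet form, a Poincar\'e inequality on the collision sphere, and one linear energy estimate. Only two moments of the angular kernel enter, and no dyadic decomposition or pseudo-differential calculus is needed.
\end{abstract}

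\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\noindent{\sl AMS Subject Classification (2020):} 35Q20, 82C40.

\section{Introduction}
The purpose of this paper is to simplify the proof of the main theorem of He and Zhou \cite{HZ}, which justifies Landau's approximation globally in time near equilibrium. We begin with the origin of the problem.

\subsection{Review of the Landau approximation}
The Rutherford kernel $|v-v_*|^{-3}\sin^{-4}(\theta/2)$ is too singular at $\theta=0$ to define a Boltzmann operator. Landau \cite{Landau} removed the smallest angles, on account of screening, and expanded the remaining operator in the momentum transfer. The convergence of the operators was studied in \cite{DL,Des}. The convergence of weak solutions was proved in \cite{Vil} in the homogeneous case and in \cite{AV04} in general. For smooth solutions, the rate $|\ln\epsilon|^{-1}$ was obtained locally in time in \cite{HY}, and globally in time near Maxwellian in \cite{HZ}. Guo \cite{Guo02} had earlier solved the limit equation near Maxwellian. The later works \cite{DHYZ,YZ} treat other grazing limits: the first requires a kinetic exponent $\gamma>-3$, and the second lets the order of the angular singularity tend to its critical value.

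\subsection{Mathematical setting}
For $x\in\T=[-\pi,\pi]^3$ and $v\in\R^3$, consider $\pa_tF+v\cdot\nabla_xF=Q^\epsilon(F,F)$, where for $\epsilon>0$
\[
Q^\epsilon(g,h)=\int_{\R^3\times\Sp}B^\epsilon\,(g'_*h'-g_*h)\,d\sigma dv_* .
\]
Here
\[
u=v-v_*,\qquad q=\tfrac12(|u|\sigma-u),\qquad v'=v+q,\qquad v'_*=v_*-q,\qquad \cos\theta=\sigma\cdot u/|u| .
\]

\subsubsection{Assumptions on the kernel} These are the assumptions of \cite{HZ}.
\begin{itemize}
\item[{\bf (A1)}] $B^\epsilon=|u|^{-3}b^\epsilon(\cos\theta)$, with $b^\epsilon=|\ln\epsilon|^{-1}\sin^{-4}(\theta/2)\,\mathrm 1_{\sin(\theta/2)\ge\epsilon}$.
\item[{\bf (A2)}] The support is reduced to $\theta\le\pi/2$. One may discard the larger angles, or fold them onto $[0,\pi/2]$ by $\sigma\mapsto-\sigma$, which does not change $Q^\epsilon(F,F)$. Our proof covers both conventions.
\end{itemize}
For $\epsilon=0$ we take the Landau operator
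\[
Q^0(g,h)=\nabla_v\cdot\int_{\R^3}a(u)\big(g_*\nabla h-(\nabla g)_*h\big)dv_*,\qquad a(u)=\frac{2\pi}{|u|}\Big(I_3-\frac{u\otimes u}{|u|^2}\Big).
\]

\subsubsection{Reformulation of the equation}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $m=\mu^{1/2}$ and $F=\mu+mf$. Then
\begin{equation}\label{eq}
\pa_tf+v\cdot\nabla_xf+\cL^\epsilon f=\Gamma^\epsilon(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
where $\Gamma^\epsilon(g,h)=m^{-1}Q^\epsilon(mg,mh)$ and $\cL^\epsilon f=-\Gamma^\epsilon(m,f)-\Gamma^\epsilon(f,m)$. Let $\PP$ be the orthogonal projection of $L^2_v$ onto $\cN=\mathrm{span}\{m,v_1m,v_2m,v_3m,|v|^2m\}$, and put $f^\perp=f-\PP f$. We assume that $F$ has initially the same mass, momentum and energy as $\mu$:
\begin{equation}\label{mean}
\int_{\T}\PP f_0\,dx=0 .
\end{equation}

\subsection{Main results}
With $\pa^\alpha_\beta=\pa_x^\alpha\pa_v^\beta$ and $\br v=(1+|v|^2)^{1/2}$, the energy functional is
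\[
\cE^{N,l}(f)=\sum_{|\alpha|+|\beta|\le N}\big\|\br v^{l-3|\beta|}\pa^\alpha_\beta f\big\|^2_{L^2_{x,v}} .
\]
A global strong solution is a distributional solution in $C([0,\infty);L^2_{x,v})\cap L^\infty_{\rm loc}([0,\infty);H^4_{x,v})$. By Lemma \ref{limit} its collision terms are $L^2$ functions, so \eqref{eq} holds almost everywhere.

\begin{thm}[He--Zhou {\cite[Theorem 1.1]{HZ}}]\label{main}
There are universal constants $\epsilon_0,\delta_0,C>0$ with the following property. If $0\le\epsilon\le\epsilon_0$ and $f_0$ satisfies \eqref{mean},
\begin{equation}\label{data}
\mu+mf_0\ge0\quad\text{and}\quad\cE^{4,14}(f_0)\le\delta_0,
\end{equation}
then \eqref{eq} has a unique global strong solution $f^\epsilon$. It satisfies $\mu+mf^\epsilon\ge0$ and
\begin{equation}\label{main0}
\sup_{t\ge0}\cE^{4,14}(f^\epsilon(t))\le C\cE^{4,14}(f_0).
\end{equation}
For $N\ge4$ and $l\ge3N+2$, there are also $\epsilon_{N,l}>0$ and continuous increasing functions $P_{N,l},U_{N,l}$, vanishing at $0$, such that the following hold.
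\begin{enumerate}
\item{\bf (Propagation of regularity)} If $0\le\epsilon\le\epsilon_{N,l}$ and $\cE^{N,l}(f_0)<\infty$, then
\begin{equation}\label{main1}
\sup_{t\ge0}\cE^{N,l}(f^\epsilon(t))\le P_{N,l}\big(\cE^{N,l}(f_0)\big).
\end{equation}
\item{\bf (Global asymptotic formula)} If $0<\epsilon\le\epsilon_{N,l}$ and $\cE^{N+3,l+12}(f_0)<\infty$, then
\begin{equation}\label{main2}
\sup_{t\ge0}\cE^{N,l}(f^\epsilon(t)-f^0(t))\le|\ln\epsilon|^{-2}\,U_{N,l}\big(\cE^{N+3,l+12}(f_0)\big).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
In \cite{HZ} the last estimate is stated with the larger quantity $\cE^{N+3,l+18}(f_0)$, so it follows from \eqref{main2}. As in \cite{HZ}, the threshold $\delta_0$ does not depend on $N$ or $l$.
\end{rmk}

\begin{rmk}
The paper \cite{HZ} also gives a sharp anisotropic description of the dissipation and a constructive proof of the spectral gap. We neither use nor recover these two results. Our gap constant is universal, but it is obtained by compactness.
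\end{rmk}

\subsection{Main difficulties} Three obstacles are identified in \cite{HZ}.
\begin{itemize}
\item[{\bf (D1)}] The dissipation of $\cL^\epsilon$ is anisotropic and changes its nature at velocities and frequencies of size $1/\epsilon$. In \cite{HZ} it is computed, and matched by upper bounds, through geometric and dyadic decompositions.
\item[{\bf (D2)}] The spectral gap must be uniform in $\epsilon$. In \cite{HZ} it is transferred in two stages from Maxwellian molecules.
\item[{\bf (D3)}] The factor $|u|^{-3}$ is not locally integrable, and the upper bounds near $u=0$ need more regularity than the dissipation supplies. He and Zhou overcome this by using the sign $F\ge0$ where $|u|$ is small.
\end{itemize}

\subsection{Ideas and strategies}

\subsubsection{Coercivity and upper bounds}
We never compute the dissipation. We keep it as a Dirichlet form, a variant of the triple norm of Alexandre, Morimoto, Ukai, Xu and Yang \cite{AMUXY1}. As in \cite{AMUXY1,AMUXY2}, we bound the trilinear form by the Cauchy--Schwarz inequality in its symmetric expression. It then suffices to know that the Dirichlet form with a prescribed collision partner is controlled by its Gaussian average (Lemma \ref{compare}). In the Fourier representation of Bobylev \cite{Bob} and of \cite{ADVW}, this is just the splitting of a second moment into a squared mean and a variance. The same splitting gives the gain of regularity.

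\subsubsection{Spectral gap}
On each collision sphere, the Dirichlet form of $b^\epsilon$ dominates that of a constant kernel, uniformly in $\epsilon$. Compactness then reduces the gap to the classification of collision invariants. Reduction to a constant angular kernel goes back to Baranger and Mouhot \cite{BM}, and Legendre polynomials are used to compare such forms in \cite{ISV}.

\subsubsection{The singular region}
We keep He and Zhou's idea of using $F\ge0$ for small $|u|$. Here it takes the form of one pointwise inequality, \eqref{amgm}, followed by the cancellation lemma of \cite{ADVW,AV02}.

\subsubsection{Energy estimate}
We remove the collisions with $|u|<r$ and prove all estimates uniformly in $r$. The truncated operator is bounded, so local existence and positivity follow by Picard iteration. One linear estimate, within Guo's weighted energy method \cite{Guo02,Guo03}, then gives \eqref{main0}, \eqref{main1} and \eqref{main2}. The macroscopic part is controlled by a Kawashima compensating function \cite{Kaw}, which we obtain by projecting the mixed term of \cite{MN} onto finitely many Hermite functions.

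Apart from textbook analysis, the only result used without proof is the classification of collision invariants, stated in Section \ref{sec-gap}.

\subsection{Notations, function spaces and organization of the paper}
We write $|f|_{L^2_p}=|\br v^pf|_{L^2}$ and $|f|^2_{H^n_p}=\sum_{|\beta|\le n}|\pa_\beta f|^2_{L^2_p}$. For a norm $|\cdot|_X$ in $v$, $\|f\|_X$ is the $L^2_x$ norm of $|f|_X$. The Sobolev norm in both variables is $\|f\|_{H^n_{x,v}}$. The inner products of $L^2_v$ and $L^2_{x,v}$ are $\br{\cdot,\cdot}$ and $(\cdot,\cdot)$. An integral with no differential is taken with respect to $d\sigma dv_*dv$. For a function $\Psi(v,v_*)$ we set
\[
\Delta\Psi=\Psi(v',v'_*)-\Psi(v,v_*),\qquad \tn\Psi=(\nabla_v-\nabla_{v_*})\Psi .
\]
Thus $\Delta h=h'-h$ and $\Delta g_*=g'_*-g_*$. We also put
\[
v(s)=v+sq,\qquad v_*(\tau)=v_*-\tau q\quad(0\le s,\tau\le1),\qquad \varpi=\min\{\br{v_*},\br{v'_*}\}.
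\]
The letters $M$ and $e$ denote Schwartz functions of $v$. Constants in $\lesssim$ may depend on $M$, $e$, $N$ and the exponents of weights. They do not depend on the parameters $b,r,\kappa,\eta,R$ introduced below.

Sections \ref{sec-coer}--\ref{sec-comm} contain the operator estimates, and Section \ref{sec-energy} proves Theorem \ref{main}. The Appendix compares the Boltzmann and Landau operators.

\section{Coercivity estimate}\label{sec-coer}
From now on we work with a truncated kernel $B=b(\cos\theta)|u|^{-3}\mathrm 1_{|u|>r}$, where $0<r\le1$. The function $b\in L^1(\Sp)$ is nonnegative, is supported in $\theta\le\pi/2$, and satisfies
\begin{equation}\label{kappa}
\Big|\int b\sin^2(\theta/2)\,d\sigma-8\pi\Big|+\int b\,\theta^3d\sigma\le\kappa\le1 .
\end{equation}
Since $d\sigma=4z\,dzd\varphi$ with $z=\sin(\theta/2)$, the kernel $b^\epsilon$ satisfies \eqref{kappa} for small $\epsilon$, with
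\begin{equation}\label{kappaeps}
\kappa=C_0|\ln\epsilon|^{-1}
\end{equation}
and $C_0$ universal. The folding in {\bf (A2)} only adds a function bounded by $4|\ln\epsilon|^{-1}$.

Define
\[
\Gamma(g,h;M)=\int BM_*\Delta(g_*h)\,d\sigma dv_*,\qquad\Gamma(g,h)=\Gamma(g,h;m),\qquad\cL f=-\Gamma(m,f)-\Gamma(f,m).
\]
Because $mm_*=m'm'_*$, these are the operators of \eqref{eq} for the kernel $B$. For $\eta\ge r$, the subscripts $>\eta$ and $<\eta$ mean that $B$ is restricted to $|u|>\eta$ and to $|u|<\eta$.

\subsection{Elementary results}
The pre-post collisional involution $(v,v_*,\sigma)\mapsto(v',v'_*,u/|u|)$ preserves the measure, $|u|$, $\theta$ and $\varpi$. Hence
\begin{equation}\label{weak}
\br{\Gamma(g,h;M),f}=\int Bg_*h\,\Delta(M_*f)=-\frac12\int B\,\Delta(g_*h)\,\Delta(M_*f).
\end{equation}
We also need the regular change of variables of \cite{ADVW}.

\begin{lem}\label{change}
Let $\tilde u=v(s)-v_*(\tau)$ and $\theta\le\pi/2$. Then $|\tilde u|=c|u|$, where $c\in[2^{-1/2},1]$ depends only on $s+\tau$ and $\theta$, and $c=\cos(\theta/2)$ if $s+\tau=1$. For $\psi\ge0$ supported in $\theta\le\pi/2$,
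\[
\int\psi(\theta,\tilde u)\,d\sigma du=\int c^{-3}\psi(\theta,u)\,d\sigma du .
\]
Consequently, in the integral of a nonnegative function of $(\theta,v(s),v_*(\tau))$, one may replace $(v(s),v_*(\tau))$ by $(v,v_*)$ at the cost of a factor $2^{3/2}$. If $\tau=0$, this holds for each fixed $v_*$.
\end{lem}
\begin{proof}
The vector $\tilde u$ is a convex combination of $u$ and $|u|\sigma$, with coefficient $(s+\tau)/2$. This gives the first claim. For fixed $\theta$, the image of $du\,d\varphi$ under $\tilde u$ is rotation invariant, and the radius is multiplied by $c$. This gives the identity. For the last claim, use the variables $(v_*,u,\sigma)$ and first translate $v_*$ by $\tau q$.
\end{proof}

Since $|\tilde u|\sim|u|$ and $|q|=|u|\sin(\theta/2)$, the triangle inequality gives, for all $s$ and $\tau$,
\begin{equation}\label{peetre}
\br{v_*(\tau)}^{-1}\lesssim\frac{\br{v(s)}}{\br u}\lesssim\br{v_*(\tau)},\qquad\br{v_*}\lesssim\br u\br{v_*(\tau)} .
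\end{equation}
Let $w=\br v^p$ with $p\in\R$. By the mean value theorem and \eqref{peetre}, there is $k=k(p)$ such that
\begin{equation}\label{dw}
|\Delta w|\lesssim\theta\,\frac{|u|}{\br u}\,\varpi^k\min\{w,w'\},\qquad|\Delta(wf)-w\Delta f|=|f'\Delta w|\lesssim\theta\br{v_*}^k|(wf)'| .
\end{equation}
Put $A\Psi=\int b\,\Delta\Psi\,d\sigma$. The average of $q$ over the azimuth $\varphi$ is $-\sin^2(\theta/2)u$, so Taylor's formula gives
\begin{equation}\label{taylor}
|A\Psi|\lesssim|u||\tn\Psi|+|u|^2\sup_{s,\ \theta\le\pi/2,\ \varphi}|\tn^2\Psi(v(s),v_*(s))| .
\end{equation}

\begin{lem}
For $p\in\R$,
\begin{align}
|\Gamma(g,h;M)|_{L^2_p}&\le C(b,r,p,M)\,|g|_{L^2}|h|_{L^2_p},\label{bounded}\\
|\br{\Gamma(g,h),e}|&\lesssim|g|_{L^2_{-3/2}}|h|_{L^2_{-3/2}} .\label{moment}
\end{align}
\end{lem}
\begin{proof}
In \eqref{bounded} the loss term is immediate. For the gain term, \eqref{peetre} gives $\br v^p|M_*|\lesssim\br{v'}^p\br{v_*}^{-2}$. Apply the Cauchy--Schwarz inequality in $(v_*,\sigma)$ and then the pre-post involution.

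By \eqref{taylor} and \eqref{peetre}, $|A(m_*e)|\lesssim|u|\br v^{-4}\br{v_*}^{-4}$. Since $|u|^{-2}\in L^1+L^\infty$, \eqref{moment} follows from \eqref{weak} and Young's inequality.
\end{proof}

\begin{lem}[Cancellation lemma \cite{ADVW,AV02}]\label{cancel}
For $\eta\ge r$,
\[
\int B_{>\eta}\,g_*\Delta h=\br{S_{>\eta}*g,h},\qquad\int B_{<\eta}\,g_*\Delta h=\br{S_{<\eta}*g,h}.
\]
Both kernels are supported in $|u|\le\eta$ and have $L^1$ norm $\lesssim1$. Moreover $\int S_{<\eta}\,du=0$.
\end{lem}
\begin{proof}
Apply Lemma \ref{change} with $(s,\tau)=(1,0)$ to the term containing $h'$. The Jacobian $c^{-3}$ cancels against the scaling of $|u|^{-3}$, which leaves
\[
S_{>\eta}(u)=|u|^{-3}\int b\,\mathrm 1_{\eta\cos(\theta/2)<|u|<\eta}\,d\sigma .
\]
Its mass is $-4\pi\int b\ln\cos(\theta/2)\,d\sigma\lesssim1$, which does not depend on $\eta$. Finally, $S_{<\eta}=S_{>r}-S_{>\eta}$.
\end{proof}

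The next lemma puts two derivatives on the middle function. The symmetry used in its proof is also used in \cite{GS,HZ}.

\begin{lem}\label{twoder}
Let $j,k\ge0$. For $r\le\eta\le1$, and in particular for $\Gamma=\Gamma_{>r}$,
\begin{equation}\label{H2far}
|\br{\Gamma_{>\eta}(g,h;M),f}|\lesssim|g|_{L^2_{-j}}|h|_{H^2_{j+k}}|f|_{L^2_{-k}} .
\end{equation}
For every $\eta\ge r$ we have $\br{\Gamma_{<\eta}(g,h;M),f}=I_1+I_2$, where $I_1=\br{S_{<\eta}*(Mg),hf}$ and
\begin{equation}\label{H2near}
|I_1|+\eta^{-1/2}|I_2|\lesssim\br\eta^{j+k}|g|_{L^2_{-j}}|h|_{H^2}|f|_{L^2_{-k}} .
\end{equation}
\end{lem}
\begin{proof}
We treat both cases together. Let $\Psi(v,v_*)=h(v)M(v_*)$. Then
\[
g_*h\,\Delta(M_*f)=(Mg)_*\Delta(hf)+g_*f'\big(\Psi(v'-q,v_*-q)-\Psi(v',v_*)\big).
\]
Insert this in \eqref{weak}. The first term is evaluated by Lemma \ref{cancel}, and is bounded by Young's inequality and $|h|_{L^\infty}\lesssim|h|_{H^2}$.

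In the second term, expand $\Psi$ about $(v',v_*)$. At fixed $v_*$, the involution $(u,\sigma)\mapsto(|u|\sigma,u/|u|)$ preserves the measure, $|u|$, $\theta$ and $v'$, and it reverses $q$. So the first-order term integrates to zero. The remainder involves $|q|^2|\nabla^2\Psi(v(1-\tau),v_*(\tau))|$.

Put $\rho=\br v$ in the case of $\Gamma_{>\eta}$, and $\rho\equiv\br\eta$ in the case of $\Gamma_{<\eta}$. By \eqref{peetre}, both $\br{v_*}$ and $\br{v'}$ are $\lesssim\rho(v(1-\tau))\br{v_*(\tau)}^2$. Set
\[
G=\br v^{-j}|g|,\qquad F=\br v^{-k}|f|,\qquad H=\rho^{j+k}\sum_{|\beta|\le2}|\pa_\beta h| .
\]
As $M$ is Schwartz, the remainder is bounded by a constant times
\[
\int_0^1\!\!\int b\,\theta^2\,\big[G_*H(v(1-\tau))\big]\,\big[|u|^{-1}\br{v_*(\tau)}^{-2}F'\big]\,d\sigma dv_*dv\,d\tau .
\]
By the Cauchy--Schwarz inequality and Lemma \ref{change}, this is
\[
\lesssim|G|_{L^2}|H|_{L^2}|F|_{L^2}\,\sup_v\Big(\int|u|^{-2}\br{v_*}^{-4}dv_*\Big)^{1/2}.
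\]
The supremum is finite. For $\Gamma_{<\eta}$ the integrals are restricted to $|u|<\eta$, and it is $\lesssim\eta^{1/2}$.
\end{proof}

\subsection{The dissipation norm and gain of regularity}
Define
\[
W(y)^2=1+\int b\min\{1,\theta^2|y|^2\}\,d\sigma .
\]
Then
\begin{equation}\label{W}
\min\{|y|,\kappa^{-1}\}\le W(y)\lesssim\br y,\qquad W(y+z)\lesssim W(y)\br z .
\end{equation}
The upper bounds follow from $\int b\,\theta^2d\sigma\lesssim1$. For the lower bound, put $\varrho=\min\{|y|,\kappa^{-1}\}$. Since $\min\{1,z^2\}\ge z^2-z^3$ for $z\ge0$, we get $W(y)^2\ge\varrho^2\int b\,\theta^2d\sigma-\varrho^3\kappa\ge\varrho^2$.

Let $\nu(y)=\pi^{-3/2}e^{-|y|^2}$. The Dirichlet form with collision partner $y$, and the dissipation norms, are
\[
\cC(y;h)=\int b\,(\Delta h)^2d\sigma dv\Big|_{v_*=y},\qquad|h|_b^2=\int\nu(y)\cC(y;h)\,dy+|Wh|^2_{L^2},\qquad|h|_{b,p}=|\br v^ph|_b .
\]
Since $b\in L^1$, the Hilbert norm $|\cdot|_{b,p}$ is equivalent to $|\cdot|_{L^2_p}$, though not uniformly in $b$.

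\begin{lem}[Comparison lemma]\label{compare}
For all $y\in\R^3$,
\begin{gather}
\cC(y;h)\lesssim\br y^2|h|_b^2,\qquad|W(D)h|_{L^2}\lesssim|h|_b,\label{C1}\\
\cC(y;h)\lesssim W(y)^2|h|^2_{H^1_1},\label{C2}\\
\int_{|u|<1}b\,|u|^{-2}(\Delta h)^2\lesssim|h|_b^2 .\label{C3}
\end{gather}
\end{lem}
\begin{proof}
{\it Step 1: Fourier representation.} Let $\xi^\pm=(\xi\pm|\xi|\sigma)/2$, and use the unitary Fourier transform. We recall why
\begin{equation}\label{bobylev}
\cC(y;h)=\int b\Big(\frac\xi{|\xi|}\cdot\sigma\Big)\big|e^{iy\cdot\xi^-}\hat h(\xi)-\hat h(\xi^+)\big|^2d\sigma d\xi ;
\end{equation}
see \cite{Bob,ADVW}. By translation we may take $y=0$, so that $v=u$ and $v'=u^+$. Expand the square on each side. The squared terms agree by Lemma \ref{change} and Plancherel's theorem. The cross terms agree because
\[
\int b\Big(\frac u{|u|}\cdot\sigma\Big)e^{-i\xi\cdot u^+}d\sigma=\int b\Big(\frac\xi{|\xi|}\cdot\sigma\Big)e^{-iu\cdot\xi^+}d\sigma ,
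\]
as one sees by applying to $\sigma$ the reflection that exchanges $u/|u|$ and $\xi/|\xi|$.

{\it Step 2: Proof of \eqref{C1}.} For $\zeta\in\R^3$ let $E=\int\nu(y)e^{iy\cdot\zeta}dy=e^{-|\zeta|^2/4}$. For $z_1,z_2\in\mathbb C$,
\begin{equation}\label{variance}
\int\nu(y)|e^{iy\cdot\zeta}z_1-z_2|^2dy=|Ez_1-z_2|^2+(1-E^2)|z_1|^2 .
\end{equation}
We have $1-E^2\sim\min\{1,|\zeta|^2\}$, and so $|e^{iy\cdot\zeta}-E|^2\lesssim\br y^2(1-E^2)$. Hence, for each $y$, $|e^{iy\cdot\zeta}z_1-z_2|^2$ is at most $C\br y^2$ times \eqref{variance}. Take $\zeta=\xi^-$, $z_1=\hat h(\xi)$, $z_2=\hat h(\xi^+)$ and integrate. This gives the first bound. Since $|\xi^-|\sim\theta|\xi|$, the last term of \eqref{variance} gives the second.

{\it Step 3: Proof of \eqref{C2} and \eqref{C3}.} Fix $\theta$ and $v_*=y$. Write $\Delta h$ either as $h'-h$ or as $\int_0^1q\cdot\nabla h(v(s))ds$, where $|q|\lesssim\theta\br y\br{v(s)}$. Lemma \ref{change} gives
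\[
\int(\Delta h)^2d\varphi\,dv\lesssim\min\{1,\theta^2\br y^2\}|h|^2_{H^1_1},
\]
and \eqref{C2} follows. In the variables $(v,u,\sigma)$ the vector $q$ does not depend on $v$. By Plancherel's theorem, the left side of \eqref{C3} equals
\[
\int_{|u|<1}|u|^{-2}\int b\,|e^{iq\cdot\xi}-1|^2|\hat h(\xi)|^2d\sigma d\xi\,du\lesssim|W(D)h|^2_{L^2} .\qedhere
\]
\end{proof}

By \eqref{dw}, \eqref{C1} and Lemma \ref{change}, for each $v_*$ and some $k=k(p)$,
\begin{equation}\label{Cw}
\int b\,\br v^{2p}(\Delta h)^2d\sigma dv\lesssim\br{v_*}^k|h|^2_{b,p} .
\end{equation}
From \eqref{Cw} and \eqref{C2} we obtain
\begin{equation}\label{mono}
|h|_{L^2_p}\le|h|_{b,p}\lesssim|h|_{b,p'}\quad(p\le p'),\qquad|e|_{b,p}\lesssim1,\qquad|\PP h|_{b,p}\lesssim|\PP h|_{L^2}\lesssim|h|_{L^2_{-3/2}} .
\end{equation}

\subsection{Gain of weight}
\begin{lem}\label{weightgain}
For $r\le\eta\le1$ and $v\in\R^3$,
\[
\br v^{-3}W(v)^2\lesssim\br v^{-3}+\int B_{>\eta}(\Delta m_*)^2d\sigma dv_* .
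\]
\end{lem}
\begin{proof}
We may assume $|v|>3$. Restrict $v_*$ to the set where $|v_*|\le2$ and $|v\times v_*|\ge|v|$. Its measure is a positive constant, and on it $1<|u|\le2|v|$. With a suitable origin for $\varphi$,
\[
|v'_*|^2-|v_*|^2=-(v+v_*)\cdot q=\sin^2(\theta/2)(|v|^2-|v_*|^2)+|v\times v_*|\sin\theta\cos\varphi .
\]
For at least one third of the angles $\varphi$, the two terms do not have opposite signs and $|\cos\varphi|\ge1/2$. There $\big||v'_*|^2-|v_*|^2\big|\ge\frac12|v|\sin\theta$, and hence $|\Delta m_*|\gtrsim\min\{1,\theta|v|\}$. Now integrate.
\end{proof}

\subsection{Lower bound of the linearized operator}
As in \cite{AMUXY1}, the cancellation lemma separates the two gains.

\begin{thm}\label{coercive}
There is a universal $\eta_0\in(0,1]$ such that, for $r\le\eta\le\eta_0$ and $f\in L^2$,
\[
|f|^2_{b,-3/2}\lesssim\br{\cL_{>\eta}f,f}+|f|^2_{L^2_{-3/2}} .
\]
\end{thm}
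\begin{proof}
By \eqref{weak} and the exchange $(v,v_*,\sigma)\mapsto(v_*,v,-\sigma)$,
\begin{equation}\label{dirichlet}
\br{\cL_{>\eta}f,f}=\frac14\int B_{>\eta}\big(\Delta(m_*f+mf_*)\big)^2\ge0 .
\end{equation}
Let $\phi=\br v^{-3/2}f$ and $J=\int B_{>\eta}(\Delta(m_*f))^2$. By \eqref{weak} and \eqref{H2far},
\[
J=2\br{\cL_{>\eta}f,f}+2\br{\Gamma_{>\eta}(f,m),f}\le2\br{\cL_{>\eta}f,f}+C|\phi|^2_{L^2} .
\]
Integrate the identity
\[
(\Delta(m_*f))^2=m_*m'_*(\Delta f)^2+\tfrac12(f^2+f'^2)(\Delta m_*)^2+\tfrac12\Delta(f^2)\Delta\mu_*
\]
and drop the first term on the right. The pre-post involution and Lemma \ref{cancel} give
\[
\int B_{>\eta}f'^2(\Delta m_*)^2=\int B_{>\eta}f^2(\Delta m_*)^2\le J+\br{S_{>\eta}*\mu,f^2}\lesssim J+|\phi|^2_{L^2} .
\]
By Lemma \ref{weightgain} and the identity $m_*\Delta f=\Delta(m_*f)-f'\Delta m_*$, it follows that
\[
|W\phi|^2_{L^2}+\int B_{>\eta}\,\mu_*(\Delta f)^2\lesssim J+|\phi|^2_{L^2} .
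\]
Now $\nu_*\br v^{-3}\lesssim\mu_*|u|^{-3}$. So \eqref{dw} and Lemma \ref{change} give the same bound for $\int_{|u|>\eta}b\,\nu_*(\Delta\phi)^2$. By \eqref{C3}, the region $|u|<\eta$ contributes at most $C\eta^2|\phi|_b^2$ to $|\phi|_b^2$. This is absorbed when $\eta_0$ is small.
\end{proof}

\section{Spectral gap estimate}\label{sec-gap}
We use the following classical fact \cite[Section 3.1]{CIP}. If $\psi\in L^1_{\rm loc}(\R^3)$ satisfies $\psi+\psi_*=\psi'+\psi'_*$ for almost every $(v,v_*,\sigma)\in\R^6\times\Sp$, then $\psi$ is a linear combination of $1,v_1,v_2,v_3,|v|^2$.

\begin{lem}\label{sphere}
For $\psi\in L^2(\Sp)$,
\[
\iint|\psi(\sigma)-\psi(\omega)|^2d\sigma d\omega\lesssim\iint b(\omega\cdot\sigma)|\psi(\sigma)-\psi(\omega)|^2d\sigma d\omega .
\]
\end{lem}
\begin{proof}
By the Funk--Hecke formula, both forms are diagonal in spherical harmonics. In degree $n\ge1$ their eigenvalues are $8\pi$ and $2\int b\,(1-P_n(\cos\theta))d\sigma$, where $P_n$ is the Legendre polynomial. For $n\ge2$, Laplace's formula gives
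\[
|P_n(\cos\theta)|\le\frac1\pi\int_0^\pi|\cos\theta+i\sin\theta\cos\varphi|^2d\varphi=1-\tfrac12\sin^2\theta .
\]
Also $P_1(\cos\theta)\le1-\frac12\sin^2\theta$. Finally, $\int b\sin^2\theta\,d\sigma\gtrsim1$ by \eqref{kappa}.
\end{proof}

\begin{thm}\label{gap}
There are universal $\lambda>0$ and $\eta_1\in(0,\eta_0]$ such that, if $\kappa\le\eta_1$ and $r\le\eta\le\eta_1$, then
\[
\br{\cL_{>\eta}f,f}\ge\lambda|f^\perp|^2_{b,-3/2}\qquad\text{for all }f\in L^2 .
\]
\end{thm}
\begin{proof}
By \eqref{dirichlet}, the left side depends only on $f^\perp$. If the theorem fails, there are kernels $b_n$ with $\kappa_n\to0$, radii $r_n\le\eta_n\to0$, and functions $f_n\perp\cN$ such that
\[
|f_n|_{b_n,-3/2}=1,\qquad\int_{|u|>\eta_n}b_n|u|^{-3}\big(\Delta(m_*f_n+m(f_n)_*)\big)^2\to0 .
\]
Let $\phi_n=\br v^{-3/2}f_n$. By \eqref{W} and \eqref{C1}, for every $\varrho>0$,
\[
|\phi_n|_{L^2(|v|>\varrho)}+|\hat\phi_n|_{L^2(|\xi|>\varrho)}\lesssim\varrho^{-1}+\kappa_n .
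\]
By the Kolmogorov--Riesz criterion, a subsequence of $f_n$ converges in $L^2_{-3/2}$ and almost everywhere to some $f$. Clearly $f\perp\cN$, and Theorem \ref{coercive} shows that $f\ne0$.

Apply Lemma \ref{sphere} with $\omega=u/|u|$, for fixed $v+v_*$ and $|u|$. It shows that the integral above still tends to $0$ when $b_n$ is replaced by $1$ on all of $\Sp$. By Fatou's lemma, $\Delta(m_*f+mf_*)=0$ almost everywhere. Dividing by $mm_*$, we see that $f/m$ is a collision invariant. So $f\in\cN$, a contradiction.
\end{proof}

\section{Upper bound estimate}\label{sec-upper}
For $p\ge0$ we measure collision terms in the dual norm
\[
|Z|_{*,p}=\sup\big\{\br{Z,f}:|f|_{b,-p-3/2}\le1\big\}.
\]
By definition and \eqref{mono},
\begin{equation}\label{dual}
|\br{Z,\br v^{2p}h}|\le|Z|_{*,p}|h|_{b,p-3/2},\qquad|Z|_{*,0}\lesssim|Z|_{*,p}\le|Z|_{L^2_{p+3/2}} .
\end{equation}
One lemma handles the test function in \eqref{weak}, in every region.

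\begin{lem}\label{test}
For $p\in\R$ and $k\ge0$,
\[
\int b\,(1+|u|^{-2})\,\varpi^{2k}\br u^{2p}\big(\Delta(M_*f)\big)^2\lesssim|f|^2_{b,p} .
\]
\end{lem}
\begin{proof}
By the pre-post involution, it suffices to integrate over $|v_*|\le|v'_*|$. There $\varpi=\br{v_*}$ and, for every $j$,
\[
|M'_*|\lesssim\br{v_*}^{-j},\qquad|\Delta M_*|\lesssim\br{v_*}^{-j-1}\min\{1,|q|\}\lesssim\br{v_*}^{-j}\min\{1,\theta\br v\} .
\]
Let $\phi=\br v^pf$ and write $\Delta(M_*f)=M'_*\Delta f+f\Delta M_*$. From \eqref{peetre}, \eqref{dw} and $|\phi'|\le|\phi|+|\Delta\phi|$ we get
\[
\varpi^k\br u^p|\Delta(M_*f)|\lesssim\br{v_*}^{-3}\big(|\Delta\phi|+\min\{1,\theta\br v\}|\phi|\big).
\]
The second term contributes $\lesssim|W\phi|^2_{L^2}$, because $\int(1+|u|^{-2})\br{v_*}^{-6}dv_*\lesssim1$. For the first term, use \eqref{C1} where $|u|\ge1$ and \eqref{C3} where $|u|<1$.
\end{proof}

\subsection{Upper bound in the regular region}
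\begin{prop}
Let $p\ge0$ and $r\le\eta\le1\le R$. Then
\begin{align}
|\Gamma_{>\eta}(g,h;M)|_{*,p}&\lesssim\eta^{-3}|g|_{H^1_1}|h|_{b,p-3/2},\label{R1}\\
|\Gamma_{>R}(g,h;M)|_{*,p}&\lesssim|g|_{L^2}|h|_{b,p-3/2}+R^{-1/2}|g|_b|h|_{L^2_p} .\label{R2}
\end{align}
\end{prop}
\begin{proof}
Let $\varrho$ stand for $\eta$ or $R$, and take $k$ large in terms of $p$. Apply the Cauchy--Schwarz inequality to the last expression in \eqref{weak}. By Lemma \ref{test},
\[
|\Gamma_{>\varrho}(g,h;M)|^2_{*,p}\lesssim(1+\varrho^{-6})\int_{|u|>\varrho}b\,\varpi^{-2k}\br u^{2p-3}\big(\Delta(g_*h)\big)^2 .
\]
Again we may restrict to $|v_*|\le|v'_*|$. Write $\Delta(g_*h)=g_*\Delta h+h'\Delta g_*$. By \eqref{peetre} and \eqref{Cw}, the first term contributes $\lesssim|g|^2_{L^2}|h|^2_{b,p-3/2}$ to the integral.

In the second term, \eqref{peetre} bounds $\varpi^{-2k}\br u^{2p-3}$ by $C\br{v'}^{2p-3}$, and by $CR^{-1}\br{v'}^{2p-2}$ if $|u|>R$. Apply the pre-post involution and note that $\int b\,(\Delta g_*)^2d\sigma dv_*=\cC(v;g)$. In the two cases we are left with
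\[
\int\br v^{2p-3}h^2\,\cC(v;g)\,dv\qquad\text{and}\qquad R^{-1}\int\br v^{2p-2}h^2\,\cC(v;g)\,dv .
\]
Use \eqref{C2} in the first integral and \eqref{C1} in the second.
\end{proof}

\subsection{Upper bound in the singular region}
\begin{prop}
Let $p\ge0$ and $R\ge1$. Then
\begin{equation}\label{near}
|\Gamma_{<R}(g,h;M)|_{*,p}\le C_R\min\big\{|g|_{H^1}|h|_{H^1},\ |g|_{L^2}|h|_{H^2}\big\} .
\end{equation}
\end{prop}
\begin{proof}
The second bound follows from \eqref{H2near}. For the first, split $|u|^{-3}=|u|^{-2}|u|^{-1}$ in the last expression of \eqref{weak}. Lemma \ref{test}, Taylor's formula and Lemma \ref{change} give
\[
|\Gamma_{<R}(g,h;M)|^2_{*,p}\le C_R\int b\,|u|^{-4}\big(\Delta(g_*h)\big)^2\le C_R\int|u|^{-2}|\tn(g_*h)|^2dv_*dv .
\]
Hardy's inequality, applied to the undifferentiated factor, bounds the last integral by $C|g|^2_{H^1}|h|^2_{H^1}$.
\end{proof}

\subsection{Quasilinear estimate}
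The bound \eqref{near} cannot be used when $h$ carries all the derivatives. Following \cite{HZ}, we then use a sign.

\begin{thm}\label{quasi}
For every $\delta>0$ there is $\delta'\in(0,1]$, depending only on $\delta$, with the following property. If $m+g\ge0$ and $r,\kappa,|g|_{H^2_1}\le\delta'$, then
\[
\br{\cL h-\Gamma(g,h),h}\ge\lambda|h^\perp|^2_{b,-3/2}-\delta|h|^2_{b,-3/2}\qquad\text{for all }h\in L^2 .
\]
\end{thm}
\begin{proof}
Let $G=m+g$, and suppose that $r,\kappa\le\eta\le\eta_1$ and $|g|_{H^2_1}\le1$. We decompose
\begin{equation}\label{split}
\cL h-\Gamma(g,h)=\cL_{>\eta}h-\Gamma_{>\eta}(g,h)-\Gamma_{<\eta}(G,h)-\Gamma_{<\eta}(h,m).
\end{equation}

{\it Step 1: The term $\Gamma_{<\eta}(G,h)$.} Since $2m'_*hh'\le m_*h'^2+\mu'_*h^2/m_*$, we have
\begin{equation}\label{amgm}
2h\,\Delta(m_*h)\le m_*\Delta(h^2)+h^2\,\Delta\mu_*/m_* .
\end{equation}
Multiply by $B_{<\eta}G_*\ge0$ and integrate. By \eqref{weak} and Lemma \ref{cancel},
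\[
2\br{\Gamma_{<\eta}(G,h),h}\le\br{S_{<\eta}*(mG),h^2}+\int_{|u|<\eta}|u|^{-3}G_*h^2\,\frac{|A\mu_*|}{m_*}\,dv_*dv .
\]
The kernel $S_{<\eta}$ has mean zero, and $H^2\subset C^{1/2}$. Hence $|S_{<\eta}*(mG)|\lesssim\eta^{1/2}\br v^{-3}$. By \eqref{taylor}, $|A\mu_*|\lesssim|u|m_*\br v^{-3}$ for $|u|\le1$. Therefore
\[
\br{\Gamma_{<\eta}(G,h),h}\le C\eta^{1/2}|h|^2_{L^2_{-3/2}} .
\]

{\it Step 2: The term $\Gamma_{<\eta}(h,m)$.} By \eqref{H2near},
\[
|\br{\Gamma_{<\eta}(h,m),h}|\le|\br{S_{<\eta}*(mh),mh}|+C\eta^{1/2}|h|^2_{L^2_{-3/2}} .
\]
By Lemma \ref{cancel}, \eqref{W} and $\kappa\le\eta$, we have $|\hat S_{<\eta}(\xi)|\lesssim\min\{1,\eta|\xi|\}\le\eta W(\xi)$. The last inequality in \eqref{W} shows that multiplication by a Schwartz function is bounded for the norm $|W(D)\cdot|_{L^2}$. So $|W(D)(mh)|_{L^2}\lesssim|h|_{b,-3/2}$ by \eqref{C1}, and the first term on the right is $\lesssim\eta|h|^2_{b,-3/2}$.

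{\it Step 3: Conclusion.} Apply Theorem \ref{gap} and \eqref{R1} to the first two terms of \eqref{split}. We obtain
\[
\br{\cL h-\Gamma(g,h),h}\ge\lambda|h^\perp|^2_{b,-3/2}-C\big(\eta^{1/2}+\eta^{-3}|g|_{H^1_1}\big)|h|^2_{b,-3/2} .
\]
Choose $\eta$ small, and then $\delta'\le\eta$ small.
\end{proof}

\section{Commutator estimates}\label{sec-comm}

\subsection{Commutator with weights}
In the next proposition the smallness condition does not depend on the weight.

\begin{prop}\label{weighted}
There is a universal $\delta_1\in(0,1]$ with the following property. If $m+g\ge0$ and $r,\kappa,|g|_{H^2_1}\le\delta_1$, then for all $p\ge0$ and $h\in L^2_p$,
\[
\br{\cL h-\Gamma(g,h),\br v^{2p}h}\ge\frac\lambda8|h|^2_{b,p-3/2}-C_p|h|^2_{L^2_{p-3/2}} .
\]
\end{prop}
\begin{proof}
Let $w=\br v^p$, $H=wh$ and $G=m+g$. Theorem \ref{quasi} with $\delta=\lambda/4$, together with \eqref{mono}, gives
\[
\br{\cL H-\Gamma(g,H),H}\ge\frac\lambda4|H|^2_{b,-3/2}-C|H|^2_{L^2_{-3/2}} .
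\]
Recall that $\cL h-\Gamma(g,h)=-\Gamma(G,h)-\Gamma(h,m)$. By \eqref{H2far}, both $\br{\Gamma(h,m),wH}$ and $\br{\Gamma(H,m),H}$ are $O(|H|^2_{L^2_{-3/2}})$. By \eqref{weak}, what remains is
\[
\br{\Gamma(G,h),wH}-\br{\Gamma(G,H),H}=\int BG_*h\,\Delta w\,\Delta(m_*H)+\int BG_*m_*hH\Delta w=:I_1+I_2 .
\]
By \eqref{dw}, $B|h\Delta w|\lesssim b\,\theta(1+|u|^{-2})\br u^{-3}\varpi^k|H|$. Also $\varpi^{-3}\br u^{-3}\lesssim\br v^{-3}$. So Lemma \ref{test} and Hardy's inequality give
\[
|I_1|\lesssim|H|_{b,-3/2}\Big(\int(1+|u|^{-2})G_*^2\br v^{-3}H^2dv_*dv\Big)^{1/2}\lesssim|G|_{H^1}|H|_{L^2_{-3/2}}|H|_{b,-3/2} .
\]
By \eqref{taylor} and \eqref{peetre}, $|u|^{-3}|Aw|\lesssim(1+|u|^{-2})\br v^{-3}\br{v_*}^kw$ for some $k$. Hence $|I_2|\lesssim|G|_{L^\infty}|H|^2_{L^2_{-3/2}}$. Young's inequality finishes the proof.
\end{proof}

\subsection{Commutators with derivatives}
Fix $N\ge4$ and $l\ge3N+2$. For $0\le n\le N$ put $\bar n=\max\{n,4\}$ and
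\[
\cD^{n,l}(f)=\sum_{|\alpha|+|\beta|\le n}\|\pa^\alpha_\beta f\|^2_{b,\,l-3|\beta|-3/2},\qquad\cG^n(g)=\sum_{|\alpha|+|\beta|\le\bar n}\|\pa^\alpha_\beta g\|_b^2 .
\]
We set $\cE^{-1,l}=\cD^{-1,l}=0$. All the exponents in $\cD^{n,l}$ are positive, so \eqref{mono} gives
\begin{equation}\label{ED}
\|f\|^2_{H^n_{x,v}}\le\cE^{n,l-3/2}(f)\le\min\{\cE^{n,l}(f),\cD^{n,l}(f)\},\qquad
\cG^n\lesssim\begin{cases}\cD^{4,14},&n\le4,\\ \cD^{n,l},&n\ge5.\end{cases}
\end{equation}
In the variables $(u,\sigma)$ the kernel does not depend on $v$. So Leibniz' rule applies to the three arguments of $\Gamma(g,h;M)$. For Hilbert norms $X,Y$ in $v$, the embeddings $H^2_x\subset L^\infty_x$ and $H^1_x\subset L^4_x$ give
\begin{equation}\label{product}
\big\||g|_X|h|_Y\big\|_{L^2_x}\lesssim\|g\|_{H^a_xX}\|h\|_{H^{2-a}_xY},\qquad a=0,1,2 .
\end{equation}

\begin{lem}\label{derivatives}
Let $|\alpha|+|\beta|\le n\le N$, $p=l-3|\beta|$ and $R\ge1$. Then
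\begin{align}
\big\|[\pa^\alpha_\beta,v\cdot\nabla_x+\cL]f\big\|^2_{*,p}&\lesssim\cE^{n,l-3/2}(f)+\cD^{n-1,l}(f),\label{commlin}\\
\big\|[\pa^\alpha_\beta,\Gamma(g,\cdot)]f\big\|^2_{*,p}&\lesssim\cR^n_R(g,f),\label{commnl}
\end{align}
where
\[
\cR^n_R(g,f)=C_R\Big(\|g\|^2_{H^{\bar n}_{x,v}}\cD^{n-1,l}(f)+\|g\|^2_{H^4_{x,v}}\cE^{n,l}(f)\Big)+R^{-1}\cG^n(g)\,\cE^{n-1,l}(f).
\]
\end{lem}
\begin{proof}
The transport commutator consists of derivatives of $f$ of order at most $n$, with $|\beta|-1$ derivatives in $v$. In $\cE^{n,l-3/2}$ these carry the weight $\br v^{p+3/2}$, so \eqref{dual} applies. The commutator with $\cL$ consists of terms $\Gamma(e,\pa^\alpha_{\beta'}f;M)$ and $\Gamma(\pa^\alpha_{\beta'}f,e;M)$ with $|\beta'|<|\beta|$. For the former, split at $|u|=1$ and use \eqref{R1} and the first bound in \eqref{near}. For the latter, use \eqref{H2far}. With \eqref{ED}, this proves \eqref{commlin}.

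The commutator in \eqref{commnl} consists of terms $\Gamma(g_1,f_2;M)$. Here $g_1$ and $f_2$ are derivatives of $g$ and $f$ of orders $n_1$ and $n_2$, with $n_1+n_2\le n$ and $n_2\le n-1$. Moreover $f_2$ has at most $|\beta|$ derivatives in $v$, so its weight in the energy is at least $\br v^p$. Split at $|u|=R$ and apply \eqref{product} as follows. The last two columns count all the derivatives used.
\begin{center}
\begin{tabular}{clccc}
\hline
Case&Estimate&$a$&Order on $g$&Order on $f$\\
\hline
$n_1\le2$&\eqref{R2}&$2$&$\le4$&$\le n-1$\\
$n_1\ge3$&\eqref{R2}&$0$&$\le n$&$\le n-1$\\
\hline
$n_1\le1$&\eqref{near}, first bound&$2$&$\le4$&$\le n$\\
$2\le n_1\le4$&\eqref{near}, second bound&$4-n_1$&$4$&$\le n$\\
$n_1\ge5$&\eqref{near}, second bound&$0$&$\le n$&$\le n-1$\\
\hline
\end{tabular}
\end{center}
The first two rows give the first and third terms of $\cR^n_R$. By \eqref{ED}, the next two rows give the second term, and the last row gives the first term.
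\end{proof}

\section{Energy estimate and asymptotic formula}\label{sec-energy}
Let $X^{N,l}$ be the Hilbert space with squared norm $\cE^{N,l}$, where $N\ge4$ and $l\ge3N+2$. Free transport is a strongly continuous group on $X^{N,l}$, because it turns $\nabla_v$ into $\nabla_v-t\nabla_x$ and $x$-derivatives carry the larger weight. By \eqref{bounded} and \eqref{product}, the truncated operator $\Gamma$ is a bounded bilinear map on $X^{N,l}$. Thus all the energy identities below concern transport equations with right side in $L^2_{x,v}$, and they need no further regularization.

\subsection{Estimate for the linear equation}
Consider
\begin{equation}\label{lin}
\pa_tf+v\cdot\nabla_xf+\cL f=\Gamma(g,f)+Z,\qquad\int_{\T}\PP f\,dx=0,
\end{equation}
on $[0,T]$, where $g\in C([0,T];X^{4,14})$ and
\begin{equation}\label{small}
m+g\ge0,\qquad r,\ \kappa,\ \sup_{t,x}|g|_{H^2_1}\le\delta_* .
\end{equation}

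\begin{lem}\label{hypo}
There are a universal $\delta_*\in(0,\delta_1]$ and a quadratic form $\mathcal J(f)\sim\|f\|^2_{L^2}$ with the following property. If $f,Z\in C([0,T];L^2_{x,v})$ satisfy \eqref{lin} and \eqref{small} holds, then
\[
\frac d{dt}\mathcal J(f)+c\|f\|^2_{b,-3/2}\le C\|Z\|^2_{*,0}
\]
with universal $c,C>0$.
\end{lem}
\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2_v$ onto the products of $m$ with polynomials of degree at most $3$. On Fourier coefficients in $x$, define
\[
\widehat{Kf}(k)=-i|k|^{-2}\,\Pi(k\cdot\nabla_v)\Pi\hat f(k)\quad(k\ne0),\qquad\widehat{Kf}(0)=0 .
\]
The operator $K$ is bounded and self-adjoint. It takes values in the finite-dimensional range of $\Pi$, and $\|Kf\|_{L^2}\lesssim\|f\|_{L^2_{-3/2}}$. Write $Y=\|f\|_{b,-3/2}$ and $Y^\perp=\|f^\perp\|_{b,-3/2}$. With $\omega=k/|k|$,
\[
-2(Kf,v\cdot\nabla_xf)=\sum_{k\ne0}2\,\mathrm{Re}\,\big\langle\Pi(\omega\cdot\nabla_v)\Pi\hat f(k),(\omega\cdot v)\hat f(k)\big\rangle .
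\]
Each summand is a quadratic form that is bounded on $L^2_{-3/2}$, uniformly in $\omega$. At $e=\PP\hat f(k)$ its value is $\int(\omega\cdot v)\,\omega\cdot\nabla_v|e|^2dv=-|e|^2_{L^2}$, since $\omega\cdot\nabla_ve$ lies in the range of $\Pi$. As $\PP\hat f(0)=0$, the sum is at most $-\|\PP f\|^2_{L^2}+CYY^\perp$. The terms $\cL f=\cL f^\perp$ and $\Gamma(g,f)$ are estimated by \eqref{moment}. Hence
\[
\frac d{dt}(Kf,f)\le-\|\PP f\|^2_{L^2}+CY\big(Y^\perp+\delta_*Y+\|Z\|_{*,0}\big).
\]
Given $\delta>0$, Theorem \ref{quasi} shows that for $\delta_*$ small
\[
\frac d{dt}\|f\|^2_{L^2}\le-2\lambda(Y^\perp)^2+2\delta Y^2+2Y\|Z\|_{*,0} .
\]
Put $\mathcal J(f)=\|f\|^2_{L^2}+c_0(Kf,f)$ with $0<c_0\le\min\{1,\lambda\}$. By \eqref{mono}, $(Y^\perp)^2+\|\PP f\|^2_{L^2}\ge c_1Y^2$ for a universal $c_1>0$. Young's inequality then gives
\[
\frac d{dt}\mathcal J(f)\le-\big(c_0c_1-Cc_0^2-2\delta-C\delta_*\big)Y^2+CY\|Z\|_{*,0} .
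\]
Choose $c_0$, $\delta$ and $\delta_*$ small, in this order.
\end{proof}

\begin{prop}\label{energy}
Let $N\ge4$ and $l\ge3N+2$. There are $\kappa_{N,l}\in(0,\delta_*]$ and quadratic forms $\Xi^n\sim\cE^{n,l}$, $0\le n\le N$, with the following property. Suppose that $f,g,Z\in C([0,T];X^{N,l})$ satisfy \eqref{lin} and \eqref{small}, and that $\kappa\le\kappa_{N,l}$. Then for every $R\ge1$,
\begin{equation}\label{energyineq}
\frac d{dt}\Xi^n(f)+\cD^{n,l}(f)\le C_{N,l}\Big(\cD^{n-1,l}(f)+\cR^n_R(g,f)+\cE^{n,l+3/2}(Z)\Big).
\end{equation}
\end{prop}
\begin{proof}
Denote the bracket on the right by $\Theta$. For $|\alpha|+|\beta|\le n$, the function $\pa^\alpha_\beta f$ solves the differential equation in \eqref{lin} with source
\[
Z^\alpha_\beta=\pa^\alpha_\beta Z-[\pa^\alpha_\beta,v\cdot\nabla_x+\cL]f+[\pa^\alpha_\beta,\Gamma(g,\cdot)]f .
\]

{\it Step 1: Weighted estimate.} Test with $\br v^{2p}\pa^\alpha_\beta f$, where $p=l-3|\beta|$, and sum. Proposition \ref{weighted}, \eqref{dual} and Lemma \ref{derivatives} give
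\begin{equation}\label{step1}
\frac d{dt}\cE^{n,l}(f)+\frac\lambda8\cD^{n,l}(f)\le C_{N,l}\big(\cE^{n,l-3/2}(f)+\Theta\big).
\end{equation}

{\it Step 2: Interpolation.} Let $\chi\in C_c^\infty(\R^3)$ take values in $[0,1]$ and equal $1$ on the ball of radius $\varrho$. Decompose $\phi=\br v^{p-3/2}\pa^\alpha_\beta f$ as
\[
\phi=(1-\chi(D))\phi+\chi(D)(1-\chi)\phi+\chi(D)\chi\phi .
\]
By \eqref{W} and \eqref{C1}, the first two terms have $L^2$ norm $\lesssim(\varrho^{-1}+\kappa)|\phi|_b$. In the third, $\chi$ absorbs the weights and $\chi(D)$ absorbs $\pa_\beta$. Thus
\[
\cE^{n,l-3/2}(f)\le C(\varrho^{-1}+\kappa)^2\cD^{n,l}(f)+C_{\varrho,N,l}\sum_{|\alpha|\le n}\|\pa^\alpha f\|^2_{L^2_{-3/2}} .
\]
Fix $\varrho$ large and $\kappa_{N,l}$ small, so that the first term can be absorbed in \eqref{step1}.

{\it Step 3: Pure $x$-derivatives.} If $\beta=0$, the linear commutator vanishes and $\int\PP\pa^\alpha f\,dx=0$. By Lemma \ref{hypo}, \eqref{dual} and \eqref{commnl},
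\[
\frac d{dt}\sum_{|\alpha|\le n}\mathcal J(\pa^\alpha f)+c\sum_{|\alpha|\le n}\|\pa^\alpha f\|^2_{L^2_{-3/2}}\le C_{N,l}\Theta .
\]
Add a large multiple of this inequality to \eqref{step1}, and multiply by a constant. This defines $\Xi^n$ and proves \eqref{energyineq}.
\end{proof}

We may assume $\kappa_{N,l}\le\kappa_{4,14}$. Below we write
\[
\cX^{n,l}(f)=\sup_{0\le t\le T}\cE^{n,l}(f)+\int_0^T\cD^{n,l}(f)\,dt .
\]

\subsection{Global well-posedness and propagation of regularity}
We first solve the truncated equation
\begin{equation}\label{trunc}
\pa_tf+v\cdot\nabla_xf+\cL f=\Gamma(f,f),\qquad f|_{t=0}=f_0 .
\end{equation}

\begin{thm}\label{global}
There are universal $\delta_0,C>0$ with the following property. Let $r\le\delta_*$ and $\kappa\le\kappa_{4,14}$, and let $f_0$ satisfy \eqref{mean} and \eqref{data}. Then \eqref{trunc} has a unique solution $f\in C([0,\infty);X^{4,14})$. It satisfies \eqref{small} with $g=f$, and for all $T$,
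\begin{equation}\label{glob0}
\cX^{4,14}(f)\le C\cE^{4,14}(f_0).
\end{equation}
If in addition $N\ge4$, $l\ge3N+2$, $\kappa\le\kappa_{N,l}$ and $\cE^{N,l}(f_0)\le E_0$, then $f\in C([0,\infty);X^{N,l})$ and, for all $T$,
\begin{equation}\label{glob1}
\cX^{N,l}(f)\le C(N,l,E_0)\,\cE^{N,l}(f_0).
\end{equation}
\end{thm}
\begin{proof}
{\it Step 1: Local solutions.} Let $f_0\in X^{N,l}$. For $G=m+f$ and a constant $\Lambda$, the equation reads
\[
(\pa_t+v\cdot\nabla_x+\Lambda)G=\int Bm_*G'_*G'\,d\sigma dv_*+\Big(\Lambda-\int Bm_*G_*\,d\sigma dv_*\Big)G .
\]
On the ball of $X^{N,l}$ of radius $2\|m+f_0\|_{X^{N,l}}$, the last integral is uniformly bounded. Take $\Lambda$ larger than this bound. For short time the Duhamel map is a contraction on paths in this ball, and it preserves $G\ge0$. So there is a unique solution with $G\ge0$, and it continues as long as $\cE^{N,l}(f)$ stays bounded. By \eqref{weak} and symmetry, $\PP\Gamma(G,G)=0$. Hence \eqref{mean} persists, and $f$ solves \eqref{lin} with $g=f$ and $Z=0$.

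{\it Step 2: Orders $n\le4$.} Fix a universal $\delta_2\in(0,1]$ such that $\cE^{4,14}(f)\le\delta_2$ implies $\sup_x|f|_{H^2_1}\le\delta_*$. Suppose that $f\in C([0,T];X^{N,l})$ and $\cX^{4,14}(f)\le\delta_2$. By \eqref{ED}, for $n\le4$,
\[
\sup_{t\le T}\|f\|^2_{H^4_{x,v}}+\int_0^T\big(\|f\|^2_{H^4_{x,v}}+\cG^n(f)\big)dt\lesssim1 .
\]
So \eqref{energyineq} with $R=1$ and Gronwall's inequality give $\cX^{n,l}(f)\le C_{N,l}(\cE^{n,l}(f_0)+\cX^{n-1,l}(f))$. Induction from $n=0$ yields
\begin{equation}\label{four}
\cX^{4,l}(f)\le C_{N,l}\,\cE^{4,l}(f_0).
\end{equation}
For $(N,l)=(4,14)$ the constant is universal, and we choose $\delta_0$ so that $\delta_0$ and $C_{4,14}\delta_0$ are at most $\delta_2/2$. Since $\cX^{4,14}(f)$ is continuous in $T$, it never reaches $\delta_2$. This proves global existence and \eqref{glob0}. It also shows that \eqref{four} holds throughout the lifespan in $X^{N,l}$.

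{\it Step 3: Orders $5\le n\le N$.} Assume that $\cX^{n-1,l}(f)\le C(N,l,E_0)\cE^{N,l}(f_0)$ throughout that lifespan. By \eqref{ED},
\[
\cR^n_R(f,f)\le2C_R\,\cD^{n-1,l}(f)\,\cE^{n,l}(f)+R^{-1}C(N,l,E_0)\,\cD^{n,l}(f).
\]
Choose $R=R(N,l,E_0)$ so that the last term is absorbed in \eqref{energyineq}. Then
\[
\frac d{dt}\Xi^n(f)+\frac12\cD^{n,l}(f)\le C(N,l,E_0)\,\cD^{n-1,l}(f)\big(1+\Xi^n(f)\big).
\]
Gronwall's inequality gives the assumed bound at order $n$. At $n=N$ we obtain \eqref{glob1}, and so the solution is global in $X^{N,l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (global well-posedness and propagation of regularity)]
Using \eqref{kappaeps}, choose $\epsilon_0$ so that $\kappa\le\kappa_{4,14}$, and $\epsilon_{N,l}\le\epsilon_0$ so that $\kappa\le\min\{\kappa_{N,l},\kappa_{N+3,l+12}\}$. For small $r$, let $\Gamma^{\epsilon,r}$ be the truncated operator with
\begin{equation}\label{choice}
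b=b^\epsilon\ \text{ if }\epsilon>0,\qquad b=b^r\ \text{ if }\epsilon=0 .
\end{equation}
Let $f^{\epsilon,r}$ be the solution given by Theorem \ref{global}.

{\it Step 1: Existence.} By \eqref{glob0}, \eqref{H2far} and \eqref{product}, $\pa_tf^{\epsilon,r}$ is bounded in $L^2_{x,v}$, uniformly in $t$ and $r$. The embedding $X^{4,14}\subset L^2_{x,v}$ is compact. So along a sequence $r\to0$, $f^{\epsilon,r}$ converges in $L^2_{x,v}$, locally uniformly in time, to some $f^\epsilon$ with $m+f^\epsilon\ge0$. In the weak form of the collision terms, \eqref{moment} allows us to replace $f^{\epsilon,r}$ by $f^\epsilon$ with an error tending to $0$. Lemma \ref{limit} and dominated convergence then show that $f^\epsilon$ solves \eqref{eq}.

By lower semicontinuity, \eqref{glob0} gives \eqref{main0} and \eqref{glob1} gives \eqref{main1}. Here we take $P_{N,l}(y)=y\,\tilde C(y)$, where $\tilde C$ is a continuous increasing majorant of the step function $y\mapsto C(N,l,\lfloor y\rfloor+1)$.

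{\it Step 2: Uniqueness.} Let $\tilde f$ be another strong solution, and put $d=\tilde f-f^\epsilon$. Then
\[
\pa_td+v\cdot\nabla_xd+\cL^\epsilon d-\Gamma^\epsilon(f^\epsilon,d)=\Gamma^\epsilon(d,\tilde f).
\]
For almost every $(t,x)$, apply Proposition \ref{weighted} to $\Gamma^{\epsilon,r}$ with $p=0$, $g=f^\epsilon$ and $h=d$, and let $r\to0$. By Lemma \ref{limit},
\[
\br{\cL^\epsilon d-\Gamma^\epsilon(f^\epsilon,d),d}\ge-C|d|^2_{L^2},\qquad|\Gamma^\epsilon(d,\tilde f)|_{L^2}\lesssim|d|_{L^2}|\tilde f|_{H^2} .
\]
Hence $\frac d{dt}\|d\|^2_{L^2}\le C(1+\|\tilde f\|_{H^4_{x,v}})\|d\|^2_{L^2}$, and $d=0$. In particular, the whole family $f^{\epsilon,r}$ converges to $f^\epsilon$ as $r\to0$.
\end{proof}

\subsection{Asymptotic formula for the limit}
It suffices to compare two truncated Boltzmann equations with the same $r$.

\begin{proof}[Proof of Theorem \ref{main} (asymptotic formula)]
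Suppose that $\cE^{N+3,l+12}(f_0)\le E_0$. In this proof constants may depend on $N$, $l$ and $E_0$. For small $r\le\epsilon$, write
\[
(f_1,\Gamma_1)=(f^{\epsilon,r},\Gamma^{\epsilon,r}),\qquad(f_2,\Gamma_2)=(f^{0,r},\Gamma^{0,r}).
\]
Both kernels satisfy \eqref{kappa} with $\kappa=C_0|\ln\epsilon|^{-1}$. The difference $d=f_1-f_2$ vanishes at $t=0$. It solves \eqref{lin} for the first kernel, with $g=f_1$ and
\[
Z=\Gamma_1(d,f_2)+(\Gamma_1-\Gamma_2)(m,f_2)+(\Gamma_1-\Gamma_2)(f_2,m+f_2).
\]
Put $\Phi=\cE^{N+3,l+21/2}(f_2)$. By \eqref{glob1} and \eqref{ED} for the pair $(N+3,l+12)$,
\begin{equation}\label{Phi}
\sup_{t\ge0}\Phi+\int_0^\infty\Phi\,dt\lesssim\cE^{N+3,l+12}(f_0).
\end{equation}

We claim that for $0\le n\le N$,
\begin{equation}\label{source}
\cE^{n,l+3/2}(Z)\lesssim\Phi\,\cE^{n,l}(d)+\kappa^2\Phi(1+\Phi).
\end{equation}
Expand $\pa^\alpha_\beta Z$ by Leibniz' rule, and let $p=l+3/2-3|\beta|$. In $\Phi$, any derivative of $f_2$ with at most $|\beta|+3$ derivatives in $v$ has weight at least $\br v^p$.

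For the terms coming from $\Gamma_1(d,f_2)$, use \eqref{H2far} with $j=0$ and $k=p$. If $f_2$ carries at most $N-1$ derivatives, put the two $x$-derivatives of \eqref{product} on $f_2$, which then has at most $N+3$ in total. Otherwise $n=N$ and $d$ is undifferentiated, and we put them on $d$.

For the other terms use Lemma \ref{difference}, which costs three derivatives on each factor. One factor carries at most $N/2\le N-2$ derivatives, and it takes the two $x$-derivatives. This proves \eqref{source}.

By \eqref{glob1} and \eqref{ED}, $\sup_t\|f_1\|^2_{H^N_{x,v}}+\int_0^\infty(\|f_1\|^2_{H^4_{x,v}}+\cG^n(f_1))\,dt\lesssim1$. Apply \eqref{energyineq} with $R=1$. By \eqref{Phi}, \eqref{source} and Gronwall's inequality,
\[
\cX^{n,l}(d)\lesssim\cX^{n-1,l}(d)+\kappa^2\cE^{N+3,l+12}(f_0),\qquad0\le n\le N .
\]
Hence $\cX^{N,l}(d)\le C(N,l,E_0)|\ln\epsilon|^{-2}\cE^{N+3,l+12}(f_0)$, uniformly in $T$ and $r$. Letting $r\to0$ gives \eqref{main2}, with $U_{N,l}$ constructed in the same way as $P_{N,l}$.
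\end{proof}

\section{Appendix}
We record Landau's expansion in the form used above; compare \cite{DL,Des}. The azimuthal averages of $q$ and $q\otimes q$ are
\[
-\sin^2(\theta/2)\,u\qquad\text{and}\qquad\tfrac12\sin^2(\theta/2)\,(|u|^2I_3-u\otimes u)+O(\theta^4|u|^2).
\]
Since $\mathrm{div}\,a=-4\pi u/|u|^3$, we may define
\[
A_0\Psi=-8\pi\,u\cdot\tn\Psi+2\pi(|u|^2I_3-u\otimes u):\tn^2\Psi=|u|^3\,\tn\cdot\big(a(u)\tn\Psi\big).
\]
Taylor's formula and \eqref{kappa} give
\begin{equation}\label{taylor3}
|A\Psi-A_0\Psi|\lesssim\kappa\big(|u||\tn\Psi|+|u|^2|\tn^2\Psi|\big)+|u|^3\int_0^1\!\!\int b\,\theta^3|\tn^3\Psi(v(s),v_*(s))|\,d\sigma ds .
\end{equation}

\begin{lem}\label{difference}
Let $\Gamma_1,\Gamma_2$ be truncated operators with the same $r$, whose angular kernels satisfy \eqref{kappa} with the same $\kappa$. For $p\ge0$,
\[
|(\Gamma_1-\Gamma_2)(g,h;M)|_{L^2_p}\lesssim\kappa\,|g|_{H^3}|h|_{H^3_p} .
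\]
\end{lem}
\begin{proof}
We have $\Gamma_i(g,h;M)=\int_{|u|>r}|u|^{-3}M_*A_i(g_*h)\,dv_*$, where $A_i$ is the operator $A$ of the $i$-th kernel. Apply \eqref{taylor3} to $A_1$ and $A_2$. The functions $|u|^{-2}M_*$ and $|u|^{-1}M_*$ are bounded in $L^1_{v_*}$ and $L^2_{v_*}$ respectively, uniformly in $v$. Also $H^3\subset W^{1,\infty}$. So the first term of \eqref{taylor3} contributes at most $C\kappa|g|_{H^3}(|h|+|\nabla h|+|\nabla^2h|)$ pointwise.

In the second term the factor $|u|^3$ cancels the singularity. By \eqref{peetre}, $\br v^p|M_*|\lesssim\br{v(s)}^p\br{v_*}^{-2}$. Apply the Cauchy--Schwarz inequality for the measure $b\,\theta^3d\sigma dv_*ds$, and then Lemma \ref{change}. The $L^2_p$ norm of this contribution is $\lesssim\kappa\|\br v^p\tn^3(g_*h)\|_{L^2(\R^6)}$, which is bounded as claimed.
\end{proof}

\begin{lem}\label{limit}
Let $0\le\epsilon\le\epsilon_0$, and let $\Gamma^{\epsilon,r}$ be given by \eqref{choice}. For $g,h\in H^2$, $\Gamma^{\epsilon,r}(g,h)$ converges weakly in $L^2$ to $\Gamma^\epsilon(g,h)$ as $r\to0$, and $|\Gamma^\epsilon(g,h)|_{L^2}\lesssim|g|_{L^2}|h|_{H^2}$.
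\end{lem}
\begin{proof}
By \eqref{H2far}, the bound holds for $\Gamma^{\epsilon,r}$ uniformly in $r$. So it suffices to prove convergence in distributions.

{\it Case 1: $\epsilon>0$.} Since $H^2\subset C^{1/2}$, we have $|\Delta(g_*h)|\le C\min\{1,|u|^{1/2}\}$. The integral defining $\Gamma^\epsilon(g,h)$ therefore converges absolutely, with a bound uniform in $v$. Dominated convergence applies.

{\it Case 2: $\epsilon=0$.} Here $\kappa\to0$. Let $e\in C_c^\infty$. By \eqref{taylor3} and \eqref{peetre}, $|(A-A_0)(m_*e)|\lesssim\kappa|u|\br v^{-4}\br{v_*}^{-4}$. So \eqref{weak} and an integration by parts give
\[
\br{\Gamma^{0,r}(g,h),e}\to\int g_*h\,\tn\cdot\big(a\tn(m_*e)\big)dv_*dv=-\int a\tn(g_*h)\cdot\tn(m_*e)\,dv_*dv .
\]
Since $a\tn(mm_*)=0$, the last expression equals
\[
-\int a\tn\big((mg)_*\,mh\big)\cdot\nabla_v(e/m)\,dv_*dv=\br{\Gamma^0(g,h),e}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

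\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg, Entropy dissipation and long-range interactions, \emph{Arch. Ration. Mech. Anal.} 152 (2000), 327--355.

\bibitem{AMUXY1} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu and T. Yang, The Boltzmann equation without angular cutoff in the whole space: I, Global existence for soft potential, \emph{J. Funct. Anal.} 262 (2012), 915--1010.

\bibitem{AMUXY2} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu and T. Yang, The Boltzmann equation without angular cutoff in the whole space: II, Global existence for hard potential, \emph{Anal. Appl.} 9 (2011), 113--134.

\bibitem{AV02} R. Alexandre and C. Villani, On the Boltzmann equation for long-range interactions, \emph{Comm. Pure Appl. Math.} 55 (2002), 30--70.

\bibitem{AV04} R. Alexandre and C. Villani, On the Landau approximation in plasma physics, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 21 (2004), 61--95.

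\bibitem{BM} C. Baranger and C. Mouhot, Explicit spectral gap estimates for the linearized Boltzmann and Landau operators with hard potentials, \emph{Rev. Mat. Iberoam.} 21 (2005), 819--841.

\bibitem{Bob} A. V. Bobylev, The theory of the nonlinear spatially uniform Boltzmann equation for Maxwell molecules, \emph{Soviet Sci. Rev. Sect. C Math. Phys. Rev.} 7 (1988), 111--233.

\bibitem{CIP} C. Cercignani, R. Illner and M. Pulvirenti, \emph{The Mathematical Theory of Dilute Gases}, Springer, 1994.

\bibitem{DL} P. Degond and B. Lucquin-Desreux, The Fokker--Planck asymptotics of the Boltzmann collision operator in the Coulomb case, \emph{Math. Models Methods Appl. Sci.} 2 (1992), 167--182.

\bibitem{Des} L. Desvillettes, On asymptotics of the Boltzmann equation when the collisions become grazing, \emph{Transport Theory Statist. Phys.} 21 (1992), 259--276.

\bibitem{DHYZ} R. Duan, L.-B. He, T. Yang and Y.-L. Zhou, Solutions to the non-cutoff Boltzmann equation in the grazing limit, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 41 (2024), 1--94.

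\bibitem{GS} P. T. Gressman and R. M. Strain, Global classical solutions of the Boltzmann equation without angular cut-off, \emph{J. Amer. Math. Soc.} 24 (2011), 771--847.

\bibitem{Guo02} Y. Guo, The Landau equation in a periodic box, \emph{Comm. Math. Phys.} 231 (2002), 391--434.

\bibitem{Guo03} Y. Guo, Classical solutions to the Boltzmann equation for molecules with an angular cutoff, \emph{Arch. Ration. Mech. Anal.} 169 (2003), 305--353.

\bibitem{HY} L.-B. He and X. Yang, Well-posedness and asymptotics of grazing collisions limit of Boltzmann equation with Coulomb interaction, \emph{SIAM J. Math. Anal.} 46 (2014), 4104--4165.

\bibitem{HZ} L.-B. He and Y.-L. Zhou, Boltzmann equation with cutoff Rutherford scattering cross section near Maxwellian, arXiv:2009.07598 (2020).

\bibitem{ISV} C. Imbert, L. Silvestre and C. Villani, On the monotonicity of the Fisher information for the Boltzmann equation, arXiv:2409.01183 (2024).

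\bibitem{Kaw} S. Kawashima, The Boltzmann equation and thirteen moments, \emph{Japan J. Appl. Math.} 7 (1990), 301--320.

\bibitem{Landau} L. D. Landau, Die kinetische Gleichung f\"ur den Fall Coulombscher Wechselwirkung, \emph{Phys. Z. Sowjetunion} 10 (1936), 154--164.

\bibitem{MN} C. Mouhot and L. Neumann, Quantitative perturbative study of convergence to equilibrium for collisional kinetic models in the torus, \emph{Nonlinearity} 19 (2006), 969--998.

\bibitem{Vil} C. Villani, On a new class of weak solutions to the spatially homogeneous Boltzmann and Landau equations, \emph{Arch. Ration. Mech. Anal.} 143 (1998), 273--307.

\bibitem{YZ} T. Yang and Y.-L. Zhou, A new understanding of grazing limit, arXiv:2308.08375 (2023).

\end{thebibliography}

\end{document}
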